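\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{The index of a set of forbidden words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite set $F$ of binary words, let $Q_d(F)$ be the subgraph of the $d$-cube $Q_d$ induced by the words with no factor in $F$. The set $F$ is bad if some $Q_d(F)$ is not isometric in $Q_d$, and the least such $d$ is its index $B(F)$. Wei and Zhang proved that a single bad word of length $n$ has index less than $2n$. We prove a linear bound for every fixed number of forbidden words: a bad set of $k$ words of length at most $n$ has $p$-critical words with $p\le c_k$, and so $B(F)\le c_kn$. The constant $c_k$ must grow at least exponentially with $k$. In terms of the total length $L$ of the words, the index is less than $2L^3$, can be of order $L^2$, and is computable in polynomial time.
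\end{abstract}

\section{Introduction}

The Fibonacci cube, introduced by Hsu \cite{hsu}, is the subgraph of $Q_d$ induced by the words that avoid the factor $11$; see \cite{survey} for a survey. Ili\'c, Klav\v zar and Rho \cite{ikr} replaced $11$ by an arbitrary word $f$ and obtained the generalized Fibonacci cube $Q_d(f)$. The word $f$ is \emph{bad} if some $Q_d(f)$ is not an isometric subgraph of $Q_d$, and the least such $d$ is its \emph{index} $B(f)$.

The same authors \cite{index} proved $B(f)<|f|^2$ and conjectured $B(f)<2|f|$. Wei and Zhang \cite{wz} proved the conjecture by showing that critical words in dimension $B(f)$ differ in only two or three positions. The case of one word is now well understood. The bound is attained, since $B(1100)=7$ \cite{ikr}. A word is bad exactly when it has a prefix and a suffix of equal length at Hamming distance two \cite{ks,wei}. This characterization and tight bounds on the index extend to larger alphabets \cite{afm}, and there are linear-time algorithms for badness and for the index \cite{bc,afm2}.

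Anselmo, Castiglione, Flores, Giammarresi, Madonia and Mantaci \cite{sets,cpm} began the study of the graphs $Q_d(F)$, in which all words of a set $F$ are forbidden. Badness and the index $B(F)$ are defined as before. The method for one word does not carry over, because the critical words built from an overlap may contain another member of $F$. We know of no earlier general bound on $B(F)$. Our main result extends the linear bound of Wei and Zhang, together with their bound on the distance of critical words, to all finite sets. Throughout, $n$ is the largest length and $L$ the total length of the words of $F$.

\begin{theorem}\label{main}
For every $k$ there is a constant $c_k$ such that every bad set $F$ of at most $k$ words has $p$-critical words for some $p\le c_k$, and
\[B(F)\le c_k\,n.\]
\end{theorem}

Nothing is assumed about the lengths or the overlaps of the words. The proof works over any alphabet with the Hamming distance, and $c_k$ does not depend on the alphabet. We also give a bound that is uniform in $k$.

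\begin{theorem}\label{cubic}
Every bad set satisfies $B(F)<2L^3$. In time polynomial in $L$ one can decide whether $F$ is bad and compute $B(F)$.
\end{theorem}

One might expect the bound $B(f)<2|f|$ to extend as $B(F)=O(L)$. This is false.

\begin{theorem}\label{lower}
There is $c>0$ such that, for every large $k$, some bad set $F$ of at most $k$ binary words satisfies $B(F)\ge 2^{ck}n$ and $B(F)\ge cL^2$.
\end{theorem}

Our proof of Theorem \ref{main} is by contradiction and gives no explicit $c_k$; for $k=1$ the bound of \cite{wz} remains the sharp one. We do not know whether $c_k=2^{O(k)}$ is possible, or whether $B(F)=O(L^2)$ always holds.

Section 2 contains definitions and lemmas on periodicity. In Section 3 we bound the least distance of critical words. In Section 4 we prove the three theorems.

\section{Preliminaries}

Words of $F$ are nonempty, and a word is \emph{free} if it has no factor in $F$. Let $u,v$ be words of equal length. A \emph{flip} is a position where they differ. A \emph{mixture} is a word that agrees with $u$ or $v$ at each position; it is \emph{proper} if it is neither $u$ nor $v$. A \emph{geodesic} turns $u$ into $v$ by changing the flips one at a time, each once. A \emph{witness} is a pair of free words that are not joined by a geodesic of free words. Thus $B(F)$ is the least length of a witness. Let $p(F)$ be the least number of flips of a witness of any length.

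For a flip $i$, let $u^i$ be $u$ with its $i$th letter replaced by $v_i$, and define $v^i$ in the same way. If $u$ is free and $u^i$ is not, then $i$ is \emph{blocked in $u$}. An occurrence of a word of $F$ in $u^i$ is then called a \emph{window} of $i$; it covers $i$. Distinct free words with $p$ flips, all blocked in $u$ or all blocked in $v$, are \emph{$p$-critical words} \cite{ikr}. They form a witness. The first part of the next lemma is the usual minimality argument; compare \cite[Lemma 2.1]{wz}.

\begin{lemma}\label{basic}
If a witness has the fewest flips among the witnesses of its length, then no proper mixture of it is free. Moreover, $B(F)\le n\,p(F)$.
\end{lemma}

\begin{proof}
A free proper mixture would be joined to both words by free geodesics. For the second statement, take a witness $(u,v)$ with $p(F)$ flips and choose a window in $u$ for each flip. Restrict $u$ and $v$ to the union of a maximal family of these windows that is connected by overlaps. The restrictions are critical words of length at most $n\,p(F)$.
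\end{proof}

We use the theorem of Fine and Wilf \cite{fw}: a word of length at least $q+q'$ with periods $q$ and $q'$ has period $\gcd(q,q')$, and two sequences with periods $q$ and $q'$ that agree at $q+q'$ consecutive positions coincide. We also use that two maximal factors of period $q$ overlap in fewer than $q$ positions. Each notion and lemma below has a left--right mirror image, which we use freely.

A \emph{match} of $f$ in $w$ is an occurrence of a proper prefix of $f$, of length at least $|f|/3$, that is followed in $w$ by a letter different from the next letter of $f$. The match \emph{fails} at the position of that letter.

\begin{lemma}\label{match}
For each $f$ there are numbers $d,\beta$ with the following property. Take a family of matches of $f$ in $w$ whose starting points are within $|f|/9$ of each other. After we discard the matches that fail at two suitable positions, all others have length $\beta$, their failure points are congruent modulo $d$, and $w$ has period $d$ from their first starting point to their last failure point.
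\end{lemma}

\begin{proof}
Let $g$ be the prefix of $f$ of length $\lceil|f|/3\rceil$, let $d$ be its least period, and let $\beta$ be the length of the longest prefix of $f$ with period $d$. We may assume that there are at least two starting points. Their differences are periods of $g$, and so are multiples of $d$. Hence all the copies of $g$ lie in one maximal factor of $w$ with period $d$. Let $E$ be the position after this factor. A match starting at $a$ fails at $a+\beta$ if $a+\beta<E$, and at $E$ if $a+\beta>E$. At most one match has $a+\beta=E$.
\end{proof}

When a word is placed along a periodic sequence $\pi$, a \emph{break} is a position where it differs from $\pi$. Let $\pi$ have period $\Delta$. Consider words $xyz$ in which $x$ ends with a break, $y$ consists of $\lambda\ge\Delta$ letters of $\pi$, and $z$ begins with a break. An occurrence of $f$ that covers both of these breaks is \emph{spanning}. It is \emph{left-spanning} if at least $|f|/3$ of its letters lie in $x$, and \emph{right-spanning} if at least $|f|/3$ lie in $z$.

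\begin{lemma}\label{span}
Let $|f|\ge9\Delta$. For fixed $x$, only $O(1)$ values of $\lambda$ admit a left-spanning occurrence of $f$ for some $z$. Only $O(1)$ values admit a spanning occurrence that is neither left- nor right-spanning. The constants are absolute.
\end{lemma}

\begin{proof}
Let $w$ be $x$ continued forever by $\pi$, and let $\ell=|x|$. A left-spanning occurrence gives a match in $w$ that fails at $\ell+\lambda+1$. Divide these matches into $O(1)$ families as in Lemma \ref{match}. Suppose that one family retains two failure points. Then $w$ has period $d$ on an interval containing $[\ell,\ell+\Delta+d]$. So $\pi$ has period $d$, and $w_\ell=w_{\ell+d}=\pi_{\ell+d}=\pi_\ell$, a contradiction. In the second statement, $y$ is a maximal factor of $f$ with period $\Delta$ and length at least $|f|/3$, and $f$ has $O(1)$ such factors.
\end{proof}

The proof of the next lemma follows the familiar division into periodic and aperiodic blocks from approximate pattern matching; see \cite{ckw}.

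\begin{lemma}\label{mismatch}
Let $|h|\le C\ell$. There is a set $S$ of $O_{C,K}(1)$ positions of $h$ with the following property. If two factors of $h$ of length $\ell$ differ in at most $K$ places, then each pair of corresponding positions with different letters meets $S$.
\end{lemma}

\begin{proof}
We may assume that $b=\lfloor\ell/(K+2)\rfloor\ge2$. Cut $h$ into $O(1)$ blocks of length $b$. Let the second factor be $d$ positions away from the first. The first contains $K+1$ whole blocks, so one of them, $B$, is copied exactly at distance $d$. Any list of $O(1)$ pairs $(B,d)$ can be handled by putting into $S$, for each pair, the $K$ positions $j$ with $h_j\ne h_{j+d}$ that are nearest to $B$ on either side. This settles the case in which the least period $q$ of $B$ exceeds $b/2$, since $B$ then has $O(1)$ occurrences.

If $q\le b/2$, the occurrences of $B$ lie in $O(1)$ maximal factors of period $q$. For each of these, take the $K+1$ nearest breaks of its periodic continuation on either side. Let $S_0$ be the set of all these positions, and put $S_0$ into $S$. Consider a mismatch $(j,j+d)$, say to the right of $B$. Call a position $i$ to the right of $B$ deviant if $i$ is a break for $B$ or $i+d$ is a break for its copy. Then $j$ is deviant. If it is among the first $K+1$ deviant positions, then $j$ or $j+d$ lies in $S_0$. Otherwise one of the first $K+1$, say $i$, is not a mismatch. Then both $i$ and $i+d$ lie in $S_0$, so $(B,d)$ belongs to a list of $O(1)$ pairs.
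\end{proof}

The last lemma concerns a path of words, each of which contains a forbidden word at about the same place. The forbidden words may have very different lengths.

\begin{lemma}\label{zoom}
For every $k$ there is $C$ such that in any $k$ words of length at least $3$ one can mark at most $C$ letters so that the following holds. Fix a position $c$. Let $W_f$ be the interval of $\lfloor|f|/3\rfloor$ positions ending at $c$, and let $R$ be an interval contained in every $W_f$. Let $y_0,y_1,\dots$ be words, each obtained from the previous one by changing at most one letter, with no position changed twice. Suppose that each $y_\tau$ contains an occurrence $O_\tau$ of one of the words $f$ that covers $W_f$.

Consider a change at a position $i\in R$, other than the first $C$ and the last $C$ changes in $R$. Then there is a time $\sigma$, at most $C$ changes in $R$ away from it, such that $O_\sigma$ has a marked letter at $i$.
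\end{lemma}

\begin{proof}
Order the words so that $|f_1|\ge\dots\ge|f_k|$, and put $W_j=W_{f_j}$. A \emph{piece} is a factor of one of the words at a specified place. We construct constants $C_j$ and families $\cH_j$ of $O(1)$ pieces of length $O(|W_j|)$ with this property:

\begin{quote}
Every time interval with $C_j$ changes in $W_j$ contains a time $\sigma$ at which either $O_\sigma$ is an occurrence of some $f_l$ with $l>j$, or the part of $O_\sigma$ over $W_j$ lies in a piece of $\cH_j$.
\end{quote}

Take $C_1=0$ and $\cH_1=\{f_1\}$. Given $\cH_j$, apply Lemma \ref{mismatch} to the concatenation of its pieces, with $\ell=|W_j|$ and $K=2C_j+1$. Let $S_j$ be the resulting set of letters. Consider a change at $i\in W_j$ with at least $C_j$ changes in $W_j$ before it and after it. The property gives a time $\sigma$ before it and a time $\sigma'$ after it, both within $C_j$ changes in $W_j$. The words $y_\sigma$ and $y_{\sigma'}$ differ on $W_j$ in at most $K$ places, one of which is $i$. Hence one of $O_\sigma,O_{\sigma'}$ is an occurrence of a word $f_l$ with $l>j$, or has a letter of $S_j$ at $i$.

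For $j<k$, put $C_{j+1}=2C_j+1$. Let $\cH_{j+1}$ consist of $f_{j+1}$ and the pieces of radius $|W_{j+1}|$ around the letters of $S_j$. The property for $j+1$ follows by applying the last paragraph to the middle one of $C_{j+1}$ changes in $W_{j+1}$. For $j=k$, the last paragraph proves the lemma with $S_k$ as the marked letters.
\end{proof}

\section{A basic result on critical words}

In this section we prove that $p(F)$ is bounded in terms of the number of words of $F$. The idea is to cut a segment out of a witness with many flips. The shorter pair has a free geodesic. We then put the segment back into one of the words of this geodesic and obtain a free proper mixture.

Suppose, for a contradiction, that there is a sequence of bad sets $F$, each with $k$ words, such that $p(F)\to\infty$. For each $F$ choose a witness $(u,v)$ with $p(F)$ flips and, subject to this, with the least sum of the positions of its flips. By Lemma \ref{basic}, no proper mixture is free.

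All objects below depend on the member of the sequence. The symbols $O,o,\Omega$ refer to the sequence, and we pass to subsequences without comment. A \emph{stretch} is an interval of positions whose number of flips tends to infinity. To \emph{shrink} a stretch is to replace it by a stretch inside it. A family of places is \emph{frequent} in a stretch $J$ if, for some constant $C$, every subinterval of $J$ with $C$ flips contains one of them. If the family is not frequent, we can shrink $J$ so that it contains none. We can also shrink $J$ to avoid any $O(1)$ given positions.

\begin{lemma}\label{stretch}
There are a stretch $J$ and a number $\nu$ with the following properties, all of which are preserved by shrinking.
\begin{enumerate}
\item[(i)] Each $f\in F$ is either \emph{short}, with $|f|\le\nu$, or \emph{long}, with $|f|/|J|\to\infty$.
\item[(ii)] Each of $u,v$ is either \emph{periodic}, with a period at most $\nu$ on $J$, or \emph{aperiodic}, with no period $O(\nu)$ on any stretch in $J$.
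\item[(iii)] The matches and mirrored matches of long words in $u$ or $v$ that fail in $J$ have $O(1)$ different lengths. In an aperiodic word there are none.
\item[(iv)] Each interval of length $\nu$ in $J$ contains $O(1)$ flips, and consecutive flips in $J$ are at distance at most $2\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the interval of all positions. Call a length $q$ \emph{small} if every interval of length $q$ contains $O(1)$ flips of $J$. Treat the words $f\in F$ in turn. If $|f|$ is not small, some interval of length $|f|$ contains $M\to\infty$ flips of $J$. Divide it into about $\sqrt M$ equal parts and shrink $J$ into a part with the most flips. This makes $f$ long. Next treat $w=u,v$ in turn. If $w$ has a small period on some stretch in $J$, shrink $J$ to that stretch. Let $\nu$ be the maximum of $1$, the small lengths $|f|$, and the chosen periods. Then $\nu$ is small, and (i), (ii) and the first part of (iv) hold.

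The matches of a long word in $w$ that fail in $J$ form $O(1)$ families as in Lemma \ref{match}. Shrink $J$ to avoid the discarded failure points. The remaining matches have length $\beta$. Suppose that $w$ is aperiodic, and consider one family. Shrink $J$ so that it either contains none of its failure points or lies between the first and the last. In the second case $w$ has period $d$ on $J$, so $d$ is not small. We can then shrink $J$ to avoid a residue class modulo $d$, and with it all these failure points. Do the same for mirrored matches. This proves (iii).

If $u$ and $v$ are both periodic, they cannot agree at $2\nu$ consecutive positions of $J$, by the theorem of Fine and Wilf. Suppose instead that $u$ is aperiodic. A long window of a flip in $J$ would give a match or a mirrored match failing at that flip. So all these windows in $u$ are short. If $J$ contained two intervals of length at least $\nu$ between consecutive flips, then restricting $u,v$ to these intervals and the part between them would give critical words with fewer flips. So there is at most one such interval, and we shrink $J$ to avoid it.
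\end{proof}

For positions $s<t$ and a word $w$, the \emph{splice} of $w$ is the word $w'$ obtained by deleting the positions $s+1,\dots,t$.

\begin{lemma}\label{cuts}
After shrinking $J$, there is a frequent set of positions, called \emph{cuts}, each having one of $O(1)$ \emph{types}, such that the following hold for cuts $s<t$ of the same type.
\begin{enumerate}
\item[(a)] The splices $u'$ and $v'$ contain no short word.
\item[(b)] If $w\in\{u,v\}$ is periodic, then $t-s$ is a period of $w$ on $J$.
\item[(c)] Unless both words are periodic, there is an aperiodic one, say $u$, such that each remaining flip of $J$ has a short window in $u'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We consider only places at distance more than $10\nu$ from the ends of $J$.

\step{Crossings.} A \emph{gap} is the interval strictly between two consecutive flips $a<a'$. Its two \emph{crossings} are the mixtures that agree with one of $u,v$ up to $a$ and with the other from $a'$ on. A crossing contains an occurrence of some $f\in F$, which must cover both $a$ and $a'$. If $f$ is long, it gives a match failing at $a'$ or a mirrored match failing at $a$. By Lemma \ref{stretch}(iii), one of $O(1)$ particular letters of $f$ then lies at $a$ or $a'$. Let $\cG$ consist of the short words and the factors of radius $6\nu$ around these letters. It has $O(1)$ members, each of length $O(\nu)$, and the content of every gap is a factor of a member.

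\step{A criterion.} Each cut will be the right end of a \emph{site}. This is an interval without flips whose content $A$ is one of $O(1)$ words. At a site write $u=u_LAu_R$ and $v=v_LAv_R$. For a flip $i$ to the right of the site, write $u^i=u_LAu_R^i$. If there is an aperiodic word, the name $u$ is given to an aperiodic word.

A \emph{split} is a factorization $xAz$ of a short word. We shall declare some splits \emph{admissible}, including every split whose part $xA$ agrees with a mixture at one of the sites. Let $\cL(w)$ be the set of admissible splits in which $x$ is a suffix of $w$, and $\cR(w)$ the set of those in which $z$ is a prefix of $w$. It suffices to find frequent sites with these two properties:
\begin{enumerate}
\item[(S1)] The sets $\cR(u_R)$, $\cR(v_R)$ and $\cR(u^i_R)$ all belong to one list of $O(1)$ sets.
\item[(S2)] The cuts occupy $O(1)$ residues modulo the least period on $J$ of each periodic word.
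\end{enumerate}
Indeed, let the type record $A$, which word is called $u$, the residues, the sets $\cR(u_R)$ and $\cR(v_R)$, and which members of the list meet $\cL(u_L)$. Then (b) is clear. An occurrence in a splice that does not cover the site lies entirely in one of the two retained parts, the site included. For occurrences that cover the site, equality of the sets $\cR(u_R)$ and $\cR(v_R)$ at $s$ and $t$ gives (a). It also gives (c) for the flips to the left of $s$. The last entry of the type gives (c) for the flips to the right of $t$.

\step{Case 1.} $\nu$ is bounded. Take every position as a cut, with $A$ empty. There are only $O(1)$ splits and residues.

\medskip
Now let $\nu\to\infty$. For some $b=\Omega(\nu)$, gaps of length at least $2b$ are frequent. Cut the members of $\cG$ into blocks of length $b$. We obtain frequent intervals of length $b$ without flips, which we also call \emph{blocks}, whose contents are among $O(1)$ words. We may assume that each of these words has least period $\Omega(\nu)$ or $o(\nu)$.

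\step{Case 2.} Blocks with least period $\Omega(\nu)$ are frequent. Take them as sites. Such a word has $O(1)$ occurrences starting in any interval of length $\nu$, so again there are $O(1)$ splits and residues.

\medskip
Otherwise shrink $J$ so that every block has least period $o(\nu)$. Given a block with least period $q$, let $\pi$ be its periodic continuation and $\varrho$ its prefix of length $q$. The word $\varrho$ is primitive. Breaks now refer to $\pi$. A \emph{common break} is a break of both $u$ and $v$, and hence of every mixture. A \emph{run} is a maximal factor with period $q$ and length at least $2q$. Each position lies in at most two runs, so a factor with $O(1)$ breaks meets $O(1)$ runs.

The remaining sites will be copies of $A=\varrho\varrho$ in phase with $\pi$. Each lies within $O(\nu)$ to the right of the start of a block, with no common break in between. Call a run in a member of $\cG$ \emph{relevant} if it is among the first $C$ runs counted from the beginning of that member or from a run of length at least $b$. Here $C$ is a large constant. There are $O(1)$ relevant runs. Declare a split admissible if its $A$ lies in a relevant run. This includes all the required splits, since a mixture has $O(1)$ breaks between the block and the site.

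Call a distance \emph{pinned} if it lies within $O(q)$ of one of $O(1)$ fixed numbers.

\step{Claim 1.} \emph{Let $w$ range over words placed after a site whose first break is at a pinned distance or is not among their first $\nu$ letters. Then $\cR(w)$ takes $O(1)$ values. Also, (S2) holds if each periodic word either equals $\pi$ on $J$ or has its first break after each site at a pinned distance.}

\smallskip
Consider a split $xAz$ in $\cR(w)$. If $z$ reaches the first break of $w$, then $A$ is at a pinned distance from the end of a relevant run. Copies of $A$ in a run are $q$ apart, so there are $O(1)$ such splits in all. For a given short word, the splits in which $z$ has no break have lengths $|z|$ in an arithmetic progression with difference $q$. Those in $\cR(w)$ form an initial part of this progression, for which there are $O(1)$ possibilities.

If a periodic word equals $\pi$ on $J$, all cuts are congruent modulo its least period $q$. Otherwise it has, modulo its period, $O(1)$ runs of length at least $b$. The run containing the site is at most $O(1)$ runs after one of these, and the site is at a pinned distance from its end. This proves the claim.

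\step{Case 3.} Every block is followed within $O(\nu)$ by a common break. Take as a site the last copy of $\varrho\varrho$ that is in phase, has no flips, and precedes the first common break after the block. Only $O(1)$ flips lie between the site and that break, so their distance is $O(q)$. Claim 1 gives (S1) and (S2).

\step{Case 4.} Otherwise we can shrink $J$ so that, for one $\pi$, it has no common break. Then $u$ and $v$ agree with $\pi$ outside the flips. Each flip is a break of exactly one of them, and we call it a \emph{$u$-flip} or a \emph{$v$-flip} accordingly.

Let $D$ consist of $0$, the lengths of the relevant runs, and the lengths of the runs inside $J$ of those of $u,v$ that are periodic. Then $|D|=O(1)$. Call a gap \emph{tight} if its length is within $4q$ of a difference of two elements of $D$, and \emph{loose} otherwise. Tight gaps have pinned lengths.

A gap between a $u$-flip and a $v$-flip has a crossing with breaks at both ends. So its length is less than $2q$ or is the length of a relevant run, and it is tight. Thus a loose gap lies between flips of the same kind. If they are $u$-flips, the gap is a run of $u$, and therefore $u$ is aperiodic.

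If loose gaps are not frequent, shrink $J$ to exclude them. Take as sites the last copies of $\varrho\varrho$ in phase in the gaps that contain a block. All flips within $O(\nu)$ of a site are at pinned distances, and Claim 1 applies. So assume that loose gaps are frequent.

\step{Claim 2.} \emph{If $v=\pi$ on $J$, only $O(1)$ flips have loose gaps on both sides.}

\smallskip
Let $a$ be such a flip. Obtain $u^*$ from $u$ by moving the letter $u_a$ to position $a-q$ and restoring $\pi$ at $a$. This deletes one period from the first gap and inserts one into the second. A short word created by either operation would have a relevant run whose length is within $q$ of the length of that gap. This is impossible for a loose gap. A long word in $u^*$ would give a match or mirrored match in $u$ failing at $a-q$ or $a$, but $u$ is aperiodic. So $u^*$ is free.

If a window of $a$ in $v$ is short, it can be shifted to the left by $q$. If it is long, then by Lemma \ref{stretch}(iii) it has one of $O(1)$ particular letters at $a$. For all but $O(1)$ flips $a$, an earlier flip $i$ has a window that consists of the same word and has the same particular letter at $i$. On one side of their flips both windows agree with $\pi$ for at least $q$ positions, so $q$ divides $a-i$. Hence $v$ has period $a-i$ on the union of the two windows, and so equals $\pi$ there. Again the window can be shifted to the left by $q$.

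Thus every flip of $(u^*,v)$ is blocked in $v$. This witness has $p(F)$ flips and a smaller sum of positions, a contradiction. The claim follows.

\medskip
If both kinds of flips are frequent, start at any loose gap and go right to the last loose gap before the next change of kind. Otherwise shrink $J$ so that only one kind occurs, and use Claim 2. After naming $u$ and $v$ suitably, we obtain frequent triples of consecutive flips $a^-<a<a^+$ such that:
\begin{itemize}
\item $a^-$ and $a$ are $u$-flips, the gap $(a^-,a)$ is loose, and the gap $(a,a^+)$ is tight;
\item either $v=\pi$ on $J$, or the first break of $v$ after $a$ is at a pinned distance from $a$.
\end{itemize}
Take as a site the last copy of $\varrho\varrho$ in phase in $(a^-,a)$. Claim 1 gives (S2). It also gives (S1), except for $\cR(u_R^a)$ when $a^+$ is a $v$-flip. Let the type also record whether this exception occurs. It remains to prove (c) for the flip $a$ at the cut $t$ when it does.

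At the cut $s$, the crossing $u_LAv_R$ contains an occurrence that covers $a^-$ and $a$. It does not cover $a^+$. Otherwise $a^+-a^--1\in D$, while the length of $(a,a^+)$ is in $D$ or less than $2q$; this would make $(a^-,a)$ tight. The occurrence is therefore short, as a long one would give a match in $u$ failing at $a$. So it gives a split $xAz$ in $\cL(u_L)\cap\cR(v_R)$ at $s$ in which $z$ has no break. This split also belongs to $\cR(v_R)$ at $t$. There $v_R$ and $u_R^a$ agree before the first break of $v_R$, so $z$ is a prefix of $u^a_R$. This is the required short window in $u'$.
\end{proof}

\begin{lemma}\label{splice}
There are cuts $s<t$ of the same type, with $2\nu\le t-s=O(\nu)$ and with a stretch of $J$ on either side, such that $u'$ and $v'$ are free.
\end{lemma}

\begin{proof}
For any constant $K$, the middle of $J$ contains $K$ cuts of the same type that lie within $O(\nu)$ of each other and are at least $2\nu$ apart. Let $s$ be the first and $t$ any other. By Lemma \ref{cuts}(a), only long words need to be excluded. Let $w\in\{u,v\}$.

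Suppose that $w$ is aperiodic and that $w'$ contains a long word $f$. By symmetry, at least $|f|/3$ letters of the occurrence lie before the splice point. Since $t-s$ is not a period of $w$ on the part of $J$ after $s$, the first position $e$ where $w'$ differs from $w$ lies in $J$. The occurrence is not in $w$, so it covers $e$. It gives a match failing at $e$, contrary to Lemma \ref{stretch}(iii).

Suppose that $w$ is periodic. By Lemma \ref{cuts}(b), the splice removes whole periods from the maximal periodic factor of $w$ around $J$. An occurrence that is not already in $w$ must span this factor. Lemma \ref{span} and its mirror image exclude only $O(k)$ values of $t$, with a constant independent of $K$. Take $K$ large.
\end{proof}

\begin{theorem}\label{pbound}
For every $k$ there is $c_k$ such that $p(F)\le c_k$ for all bad sets $F$ of at most $k$ words.
\end{theorem}

\begin{proof}
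We derive a contradiction from the standing assumption. Take $s,t$ from Lemma \ref{splice}. The free words $u',v'$ have fewer than $p(F)$ flips, so they are joined by a free geodesic $u'=w_0,w_1,\dots,w_T=v'$. Let $J'$ be the splice of $J$.

\step{Case 1.} One of the words is aperiodic. Let $u$ be as in Lemma \ref{cuts}(c).

Choose $M\to\infty$ such that $J'$ contains all positions within $2M\nu$ of $s$. Let $\tau^*$ be the first step that changes a position within $M\nu$ of $s$. Every flip of $J'$ has a short window in $u'$, so its change is preceded by another change at distance less than $\nu$. Trace such changes backwards from $\tau^*$ until they leave $J'$. They stay on one side of $s$, say the left. Hence, for any constant $K$, the interval
\[R=[\,s-(M+K)\nu,\ s-M\nu)\]
receives at least $K$ changes before step $\tau^*$.

Consider the times $\tau<\tau^*$ from the first change in $R$ on. Let $y_\tau$ agree with $w_\tau$ up to $s$ and with $u$ after $s$. This is a proper mixture of $u$ and $v$, so it contains an occurrence $O_\tau$ of some $f\in F$. The occurrence lies neither in $w_\tau$ nor in $u$. So it covers $s+1$ and the last position $e$ where $y_\tau$ differs from $u$, and $e\in R$. In particular $f$ is long. By Lemma \ref{stretch}(iii), fewer than $|f|/3$ letters of $O_\tau$ lie after $e$. Therefore $O_\tau$ covers the $\lfloor|f|/3\rfloor$ positions ending at $s$.

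Apply Lemma \ref{zoom} to the long words, with $K>3C$. We find positions $i<i'$ in $R$ and occurrences $O_\sigma,O_{\sigma'}$ that have the same marked letter at $i$ and at $i'$, respectively. Both occurrences cover $[s-M\nu,s]$ and agree with $u$ there. So $u$ has period $i'-i\le K\nu$ on this stretch, a contradiction.

\step{Case 2.} Both words are periodic.

Now $\Delta=t-s$ is a period of both words on $J$. Let $\pi$ be the periodic continuation of $u$ on $J$; breaks refer to this $\pi$. Inserting one period at any place of $J'$ turns $u'$ into $u$ and $v'$ into $v$. Every interval of length $\Delta$ in $J'$ contains a flip.

Start with the interval $J'$. Whenever a change occurs in the current interval, replace the interval by the longer of its two remaining parts. Let $N$ be the last interval obtained that has length at least $\Delta$. The number of replacements up to $N$ tends to infinity. By symmetry, we may assume that unboundedly many are caused by changes to the right of $N$. Consider only the times after the first of these changes and before the first change in $N$.

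Let $\lambda_\tau$ be the length of the maximal interval around $N$ on which $w_\tau$ agrees with $\pi$, and let $r_\tau$ be the break at its right end. The position $r_\tau$ lies in $J'$. It can only move left, and it does so unboundedly many times. Call these steps \emph{moves}.

For $f\in F$, let $\gamma_f$ be the length of the longest prefix of $f$ with period $\Delta$. The \emph{level} of time $\tau$ is the number of $f$ with $\gamma_f\le\lambda_\tau$. Divide the time into $k+2$ consecutive epochs, each with unboundedly many moves. For some two consecutive epochs, the least level in the first is at most the least level in the second. Let $\tau_0$ be a time of least level in the first. After omitting $O(1)$ moves from the start of the second epoch, we have $r_\tau\le r_{\tau_0}-\Delta$ throughout it.

For $\tau$ in the second epoch, let $y_\tau$ consist of the part of $w_{\tau_0}$ to the left of $N$, then $|N|+\Delta$ letters of $\pi$, then the part of $w_\tau$ to the right of $N$. This is a proper mixture of $u$ and $v$, so it contains an occurrence $O_\tau$ of some $f\in F$. The maximal interval $I_\tau$ around $N$ on which $y_\tau$ agrees with $\pi$ ends just before $r_\tau+\Delta$, and $|I_\tau|\le\lambda_{\tau_0}$.

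We claim that $O_\tau$ spans $I_\tau$. If it ended before $r_\tau+\Delta$, it would occur in $w_{\tau_0}$. If it started after $I_\tau$, it would occur in $w_\tau$. Suppose that it starts inside $I_\tau$, with $\gamma$ letters before the break. Either $\gamma\le\Delta\le\lambda_\tau$, or $\gamma=\gamma_f\le\lambda_{\tau_0}$. In the second case $\gamma\le\lambda_\tau$ too, because the level of $\tau$ is at least that of $\tau_0$. In both cases $f$ occurs in $w_\tau$. This proves the claim.

So $f$ is long, and $I_\tau$ is preceded by a break $\ell$. The part of $y_\tau$ up to $\ell$ does not depend on $\tau$. By Lemma \ref{span}, $O_\tau$ is right-spanning except for $O(1)$ values of $r_\tau$. Restrict to a time interval with unboundedly many moves in which all $O_\tau$ are right-spanning. Apply the mirror image of Lemma \ref{zoom} to the long words, with $c$ the left end of $N$ and $R$ the part of $J$ from $c$ on.

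For all but $O(1)$ moves, the new break $i$ of $y_\tau$ carries a marked letter of an occurrence $O_\sigma$, where $\sigma$ is at most $C$ changes in $R$ away. This occurrence covers $\ell$ and has at most $C$ breaks strictly between $\ell$ and $i$. The marked letter, the residue of $i$ modulo $\Delta$, and the number of these breaks together determine $i-\ell$. Each has $O(1)$ possible values; for the residue, this is because $i$ is a flip. Hence there are only $O(1)$ moves, a contradiction.
\end{proof}

\section{Proofs of Theorems 1.1, 1.2 and 1.3}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{basic}, a witness with $p(F)$ flips is a pair of $p(F)$-critical words, and $B(F)\le n\,p(F)$. Now apply Theorem \ref{pbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}]
We use the states of the Aho--Corasick automaton \cite{ac}. Let $\alpha_w(s)$ be the longest suffix of $w_1\cdots w_s$ that is a proper prefix of a word of $F$. Let $\omega_w(s)$ be the longest prefix of $w_{s+1}w_{s+2}\cdots$ that is a proper suffix of a word of $F$. Each takes at most $L$ values. The value $\alpha_w(s+1)$ is determined by $\alpha_w(s)$ and $w_{s+1}$, and these also determine whether a word of $F$ ends at $s+1$. The value $\omega_w(s)$ is determined by $\omega_w(s+1)$ and $w_{s+1}$. Whether a flip at $s+1$ is blocked in a free word $u$ is determined by $\alpha_u(s)$, $v_{s+1}$ and $\omega_u(s+1)$.

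Form a digraph whose vertices are the triples $(\alpha_u,\alpha_v,\omega_u)$ together with a bit recording whether a flip has occurred. Draw an arc for each pair of letters that is consistent with these rules, completes no word of $F$, and is blocked if it is a flip. Start at the vertices where both $\alpha$'s are empty and the bit is $0$. End at those where $\omega_u$ is empty and the bit is $1$. The walks from start to end spell exactly the pairs of distinct free words whose flips are all blocked in $u$. By Lemma \ref{basic}, $F$ is bad if and only if such a walk exists, and $B(F)$ is the length of a shortest one. The digraph has at most $2L^3$ vertices.
\end{proof}

For Theorem \ref{lower}, we force the two words of a witness to follow periodic patterns with coprime periods. The patterns come from the Fibonacci word, which is described by very few forbidden factors \cite{mrs}. We use the following standard facts \cite[Chapter 2]{loth}. A factor of the Fibonacci word has two right extensions exactly when it is the reverse of a prefix, and two left extensions exactly when it is a prefix. Its palindromic prefixes $P_j$ have lengths $\phi_j-2$, where $\phi_1,\phi_2,\ldots=2,3,5,8,\ldots$.

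With two new letters $\#$ and $\$$, let $C_j=\#P_j\$$. This word has length $\phi_j$. Its \emph{rules}, each of the form ``context $\Rightarrow$ next letter'', are:
\begin{itemize}
\item $\$\Rightarrow\#$ and $\#P_j\Rightarrow\$$;
\item $\#P_i\Rightarrow c$, for $i<j$, where $c$ follows the prefix $P_i$ in the Fibonacci word;
\item $xP_i\Rightarrow c$, for $i<j$, where $x$ is a letter and $xP_i$ is a factor with the unique right extension $c$.
\end{itemize}
There are $O(j)$ rules, of total length $O(\phi_j)$. The word $C_jC_j\cdots$ obeys all of them, since each suffix of $P_j$ has two right extensions.

Moreover, every nonempty prefix of $C_jC_j\cdots$ ends with a context. To see this, let $y$ be a proper prefix of $P_j$. If $y$ has two right extensions, it is a palindrome and $\#y$ is a context. Otherwise let $xP$ be its shortest suffix with a unique right extension. Then $P$ is the reverse of a prefix, so some $x'P$ is too, and $x'\ne x$. Thus $P$ has two left extensions and is a palindromic prefix. So $xP$ is a context.

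A \emph{cell} consists of nine bits: a \emph{phase} $ab$, a bit $e$, and a six-bit \emph{label}. Represent the four letters by four labels at mutual distance at least $3$, and call the other labels \emph{junk}. Give phase $01$ the rules of $C_j$, and phase $10$ those of $C_{j+1}$. Let $G_j$ consist of the following sequences of cells.
\begin{enumerate}
\item[(1)] Two cells in which $a$ or $b$ falls from $1$ to $0$.
\item[(2)] One cell with phase $00$, label $\#$ and $e=0$; or one cell with phase $11$ and $e=1$.
\item[(3)] For each rule $x\Rightarrow c$, the sequences of cells, all in the phase of that rule, of the following form. First come cells with labels $x$ and $e=0$, where $e$ is arbitrary if $x=\$$. Then comes a cell whose label is not $c$, or which has $e=1$ although $c\ne\$$.
\end{enumerate}
Geodesics between sequences of cells change one bit at a time.

\begin{lemma}\label{cells}
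The set $G_j$ has a witness, and every witness has at least $\phi_j\phi_{j+1}$ cells.
\end{lemma}

\begin{proof}
Take $\phi_j\phi_{j+1}$ cells. Let $u$ have phase $01$ and repeat $C_j$, and let $v$ have phase $10$ and repeat $C_{j+1}$. In both, put $e=1$ in the last cell only. These words are free. On a geodesic from $u$, the first change of a phase bit must, by (1), raise $a$ in the last cell or lower $b$ in the first. Both changes violate (2). So $(u,v)$ is a witness.

Now let $(u,v)$ be any witness with the fewest flips for its length. No change of one bit of either word towards the other is free. Let $i$ be the first cell where they differ. If a cell has phase $01$ or $10$ and is not preceded by a context in that phase, then making its label junk, or setting its $e$ to $1$, creates no forbidden sequence. If the labels or bits $e$ of the two words differ in a cell, one of the words has a change of this kind towards the other.

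Suppose that the phases at $i$ are equal. In phase $00$ or $11$ only (2) restricts the other seven bits. Their allowed values form a cube minus a vertex or a subcube, so there is a free change. In phase $01$ or $10$, a context must precede $i$, by the remark above. Then both labels are the prescribed letter. So the bits $e$ differ, the label is $\$$, and changing $e$ is free. Hence the phases differ.

Suppose that $u$ has phase $11$ at $i$. Lower a phase bit that is $0$ in $v$. This can only violate a rule whose context ends at $i-1$. Then $v$ has the phase of that rule at $i$ and obeys the rule. Since $u$ has $e=0$, the labels differ. But changing a bit of the label of $u$ is free.

Suppose that $u$ has phase $01$ or $10$ at $i$ and $v$ has phase $00$. Lowering the phase of $u$ is blocked only if its cell has label $\#$ and $e=0$. The cell of $v$ does not have both. No context precedes $i$, so $u$ has a free change towards $v$ that makes the label junk or sets $e=1$.

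So we may assume that $u$ has phase $01$ and $v$ has phase $10$ at $i$. Since neither can be lowered to $00$, both have label $\#$ and $e=0$. Let $i'$ be the last cell of $u$ in phase $01$. There $v$ has $a=1$, and raising $a$ in $u$ is blocked only if $e=1$. The rules force $u$ to repeat $C_j$ from $i$ to $i'$, so its label at $i'$ is $\$$. Changing $e$ in that cell would be free, so $v$ also has $e=1$ at $i'$. Hence $v$ has phase $10$ from $i$ to $i'$, repeats $C_{j+1}$ there, and has label $\$$ at $i'$. Thus $i'-i+1$ is divisible by the coprime numbers $\phi_j$ and $\phi_{j+1}$.
\end{proof}

To pass to binary words, give a cell $c_1\cdots c_9$ the \emph{core} $01\,1c_1\,1c_2\cdots1c_9\,01$, of length $22$. Encode a sequence of cells by its cores, with the \emph{padding} $(10)^{22}$ before, between and after them. Two overlapping encodings are \emph{aligned} if their shift is a multiple of $66$. In that case they can differ only at the bits $c_l$.

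\begin{lemma}\label{align}
Two overlapping encodings that are not aligned differ in at least three places, unless the overlap has length $1$, or has length at most $44$ and no mismatch.
\end{lemma}

\begin{proof}
An overlap of length at most $44$ lies in the padding of both words. It has no mismatch if the shift is even. If the shift is odd, it has odd length and consists of mismatches.

Let the overlap be longer. Its first $44$ positions are padding in one word and include at least $22$ positions of padding in the other. This settles odd shifts. For an even shift, it suffices to find two pairs $01$ that face padding. If two cores meet, take the two outermost pairs of their union. Otherwise take the first pair of the first core of the word that starts later, and the last pair of the last core of the word that ends earlier.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $F$ be the set of encodings of the members of $G_j$. It has $O(j)$ words, and $n\le L=O(\phi_j)$. By Lemma \ref{align}, an encoding occurs in another only when they are aligned. So the witness of Lemma \ref{cells} encodes to a witness, and $F$ is bad.

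Take critical words $u,v$ of length $B(F)$ with all flips blocked in $u$, and choose a window $W_i$ for each flip $i$. Draw an arc $i\to l$ if $l\ne i$ is a flip in $W_i$. Since $v$ is free, every flip has an outgoing arc. Take a strongly connected component with no arc leaving it. For an arc $i\to l$ in it, the two windows differ at $l$ and at most also at $i$. By Lemma \ref{align}, they are aligned or share only the position $l$.

Suppose the latter, say with $W_i$ ending at $l$ and $W_l$ starting at $l$. A path from $l$ back to $i$ contains an arc from some $i'>l$ to a flip left of $l$. Then $W_{i'}$ and $W_l$ share at least two positions and differ in one or two places, including $l$. So they are aligned. This is impossible, because $l$ is a padding position of $W_l$.

Thus all windows of the component are aligned, and all its flips are among the bits $c_l$ of the cores. The union of these windows is an interval that contains no other flips. On it, $u$ and $v$ encode a witness for $G_j$. Lemma \ref{cells} gives $B(F)\ge\phi_j\phi_{j+1}$. Hence $B(F)=\Omega(L^2)$ and $B(F)/n=\Omega(\phi_j)=2^{\Omega(j)}$. Taking $j$ to be a small constant multiple of $k$ proves the theorem.
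\end{proof}

\end{document}
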